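\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A nonlinear Martin representation]{A Martin representation for fully nonlinear fractional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonnegative solutions of
$$
\I u=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{in }\Omega^c,
$$
where $\I$ is a Bellman operator whose kernels are measurable and comparable to that of the fractional Laplacian. The bounded open set $\Omega$ may be very rough: it is enough that $\Omega^c$ has positive upper density at each boundary point. Every solution has a boundary measure as a trace. A finite measure is a trace if and only if it is carried by the points that pass a Wiener-type test, and it then determines the solution uniquely. We also prove a Fatou theorem for quotients of solutions. For nonconvex Isaacs operators in Lipschitz domains, we construct solutions that blow up on the whole boundary, solve the associated singular Dirichlet problem, and classify isolated boundary singularities.
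\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^N$ be a bounded open set, $d(x)=\dist(x,\partial\Omega)$ and $s\in(0,1)$. The subject of this paper is the problem
\begin{equation}\label{eq}
\I u=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{in }\Omega^c,
\end{equation}
where $\I$ is a fully nonlinear elliptic operator of order $2s$. No limit is prescribed for $u$ at $\partial\Omega$, and our goal is to find all nonnegative solutions.

For the fractional Laplacian the answer is known. There are nontrivial solutions, such as $(1-|x|^2)_+^{s-1}$ in the unit ball, and they are often called large harmonic functions. In a Lipschitz domain, the nonnegative solutions are the integrals of the Martin kernel against finite measures on $\partial\Omega$, see Bogdan~\cite{Bog} and Chen and Song~\cite{ChS}. Bogdan, Kulczycki and Kwa\'snicki~\cite{BKK} extended this to arbitrary open sets, where the measures live on the \textsl{accessible} part of the boundary. Other linear operators are treated in~\cite{JK,KSV}. In smooth domains the measure can be read as the boundary value of $d^{1-s}u$, up to a weight, see Abatangelo~\cite{aba}; for the regularity theory of this problem see~\cite{Gr,RW}.

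Much less is known for nonlinear operators. D\'avila, Quaas and Topp~\cite{DQT} solved~\eqref{eq} with the condition $d^{1-s}u\to h\in C(\partial\Omega)$, for Isaacs operators with homogeneous kernels in $C^2$ domains. Del Pezzo and Quaas~\cite{DPQ} recently obtained a counterpart for the fractional $p$-Laplacian, again in $C^2$ domains. Both works build barriers from a power of $d$, and describe the solutions that follow this profile. Singular solutions in cones are studied in~\cite{NPQ}, and a boundary Harnack inequality in general open sets is proved in~\cite{RS}. As observed in~\cite{DQT}, the linear methods that reach measure data do not carry over to more general operators. There is no Green function and no superposition. Moreover, for measurable kernels there is no common boundary exponent, even in a half-space~\cite{Duke}.

\medskip

We now describe our setting. Given $0<\gamma\le\Gamma$, let $\mathcal L_0$ be the class of even measurable kernels with
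$$
\gamma|y|^{-N-2s}\le K(y)\le\Gamma|y|^{-N-2s},
$$
and let $L_Ku(x)=\mathrm{P.V.}\int[u(x+y)-u(x)]K(y)dy$. For an arbitrary family $\{K_{ij}\}\subset\mathcal L_0$ we write
\begin{equation}\label{opp}
\I u=\inf_i\sup_jL_{K_{ij}}u,\qquad \I^+u=\sup_{i,j}L_{K_{ij}}u.
\end{equation}
We call $\I$ a \textsl{Bellman operator} if $\I=\I^+$. Linear operators and the maximal Pucci operator are examples. Let $\X$ be the cone of nonnegative functions in $C(\Omega)\cap L^1(\R^N)$ that vanish in $\Omega^c$, and set
$$
\HH=\{u\in\X:\I u=0\mbox{ in }\Omega\},\qquad \Sup=\{v\in\X:\I v\le0\mbox{ in }\Omega\},
$$
in the viscosity sense. Integrability is needed for the equation to make sense, so $\HH$ consists of all nonnegative solutions of~\eqref{eq}.

For a bounded open set $V$, the \textsl{torsion function} $\sigma_V$ is the minimal nonnegative solution of $\I^+\sigma_V=-1$ in $V$, $\sigma_V=0$ in $V^c$. We write $T(V)=\int\sigma_V$ and $\sigma=\sigma_\Omega$. A point $z\in\partial\Omega$ is \textsl{accessible} if
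\begin{equation}\label{wiener}
W(z):=\int_0^1\frac{T(\Omega\cap B_r(z))}{r^{N+2s}}\,\frac{dr}{r}=\infty,
\end{equation}
and $\partial_a\Omega$ is the set of such points. Since $T(B_r)\ge cr^{N+2s}$, the vertex of an interior cone is accessible. In particular $\partial_a\Omega=\partial\Omega$ in Lipschitz domains.

Let $\I$ be a Bellman operator. We say that $\Omega$ is \textsl{admissible} if $u=0$ is the only element of $\HH$ with $u\le\sigma$. This is a weak form of solvability of the usual Dirichlet problem. By Lemma~\ref{lemadm}, it holds for every bounded open set if $\I$ is linear, and for every $\I$ if
\begin{equation}\label{density}
\limsup_{r\to0}r^{-N}|B_r(z)\setminus\Omega|>0\quad\mbox{for all }z\in\partial\Omega.
\end{equation}
No connectedness, interior thickness or uniformity in $z$ is required.

In the absence of a fixed profile, we use each solution as its own profile. Let $u\in\HH$ and $0\le h\in C(\bar\Omega)$. We shall see that in an admissible set there is exactly one $u[h]\in\HH$ such that, for each $\epsilon>0$ and some $C_\epsilon$,
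\begin{equation}\label{relative}
|u[h]-hu|\le\epsilon u+C_\epsilon\sigma\quad\mbox{in }\Omega.
\end{equation}
It depends only on $h|_{\partial\Omega}$. If $u\to\infty$ at $\partial\Omega$, then~\eqref{relative} means that $u[h]/u\to h$. Thus, when $d^{1-s}u\to1$, this is the problem solved in~\cite{DQT}.

Fix $x_0\in\Omega$. All our measures are finite and nonnegative. A measure $\mu$ on $\partial\Omega$ is \textsl{dominated by} $u$ if
\begin{equation}\label{trace}
\int h\,d\mu\le u[h](x_0)\quad\mbox{for all }0\le h\in C(\partial\Omega),
\end{equation}
and it is a \textsl{trace} of $u$ if, in addition, $\mu(\partial\Omega)=u(x_0)$. In other words, the traces are the subgradients at $h=1$ of the convex functional $h\mapsto u[h](x_0)$. For a linear operator, the only trace of $u$ is the measure in its Martin representation. Our main result is the following.

\begin{teo}\label{teo1}
Let $\I$ be a Bellman operator and let $\Omega$ be admissible.
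\begin{itemize}
\item[(i)] Every $u\in\HH$ has a trace. Each trace is carried by $\partial_a\Omega$, and its support is the set of boundary points near which $u/\sigma$ is unbounded.
\item[(ii)] Every measure $\mu$ carried by $\partial_a\Omega$ is a trace of exactly one $u_\mu\in\HH$.
\item[(iii)] If $\mu_n,\mu$ are carried by $\partial_a\Omega$ and $\mu_n\to\mu$ weakly, then $u_{\mu_n}\to u_\mu$ in $L^1$ and locally uniformly in $\Omega$.
\end{itemize}
\end{teo}

Hence $\mu\mapsto u_\mu$ maps the measures on $\partial_a\Omega$ continuously onto $\HH$. For linear operators it is a bijection, and we recover the Martin representation of~\cite{BKK} in all bounded open sets. For nonlinear operators its fibers are convex and may contain more than one measure, see Remark~\ref{rmk}.

\medskip

The second result describes the boundary behavior. As $\Omega$ need not contain cones, limits are taken in the mean. For a ball $B=B_r(z)$ we put
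$$
\kappa_B(y)=(r+|y-z|)^{-N-2s},\qquad\av{f}_B=\int_{\R^N}f\kappa_B\,dy.
$$

\begin{teo}\label{teo2}
Let $\I$ be a Bellman operator and let $\Omega$ be admissible. Let $u\in\HH\setminus\{0\}$ and $v\in\Sup$. There is a Borel function $\ell:\partial\Omega\to[0,\infty]$ such that, for every measure $\nu$ dominated by $u$, we have $\int\ell\,d\nu\le v(x_0)$ and
\begin{equation}\label{fatou}
\lim_{r\to0}\frac{\av{|v-\ell(z)u|}_{B_r(z)}}{\av{u}_{B_r(z)}}=0\quad\mbox{for $\nu$-a.e. }z.
\end{equation}
If $v\in\HH$, then at every such $z$ we have $v(x)/u(x)\to\ell(z)$ as $x\to z$ with $|x-z|/d(x)$ bounded.
\end{teo}

For the fractional Laplacian, nontangential limits of quotients were obtained in~\cite{MR} for Lipschitz domains and in~\cite{Kim} for $\kappa$-fat sets.

\medskip

These two theorems use the convexity of $\I$, and we make no claim about measure data without it. Our main tools do not need convexity, however. They give the following version of the existence and uniqueness theorem of~\cite{DQT}, for positive data, measurable kernels and Lipschitz domains.

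\begin{teo}\label{teo3}
Let $\I$ be any operator of the form~\eqref{opp} and let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] There exist $\beta>0$ and $U\in\HH$ with $U\ge d^{-\beta}$ in $\Omega$.
\item[(ii)] If $U\in\HH$ tends to $\infty$ at $\partial\Omega$ and $0<h\in C(\partial\Omega)$, there is a unique $u\in\HH$ with $u/U\to h$ at $\partial\Omega$.
\item[(iii)] For each $z\in\partial\Omega$, there is a unique $u\in\HH$ with $u(x_0)=1$ that vanishes continuously on $\partial\Omega\setminus\{z\}$.
\end{itemize}
\end{teo}

Part (iii) is a nonlocal analogue of the Picard--Bouligand principle of Armstrong, Sirakov and Smart~\cite{ASS}.

The proofs rest on a maximum principle in which the domain plays no role (Lemma~\ref{lemscreen}). It says that a positive singularity inside a ball is not felt outside the ball, provided the ball contains enough negative mass. With it we can exchange singular boundary data for interior data, ball by ball and over many scales. The device of paying for a cut-off with a nonlocal mass comes from proofs of the boundary Harnack inequality~\cite{BKK,RS}. We also borrow two classical ideas. Solutions are found by maximizing a product, as in Lozanovskii's factorization theorem~\cite{Loz}, and the existence of limits follows the pattern of Dubins' upcrossing argument for supermartingales.

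\medskip

Section~\ref{secbasic} lists the known facts that we use. Section~\ref{seccomp} contains the comparison principles, Section~\ref{secrel} the construction of $u[h]$, and Section~\ref{secacc} the study of the test~\eqref{wiener}. Theorem~\ref{teo2} is proved in Section~\ref{secteo2} and is then used in Section~\ref{secteo1} to prove Theorem~\ref{teo1}. Section~\ref{secteo3} deals with Theorem~\ref{teo3}.

\section{Notation and basic facts.}\label{secbasic}

We write $p=N+2s$, $\kappa_z(x)=|x-z|^{-p}$, and $\|\cdot\|_1$ for the norm of $L^1(\R^N)$. The extremal operators of $\mathcal L_0$ are $\M^\pm$. For a ball $B$, $\lambda B$ is the concentric ball with $\lambda$ times its radius, and $\eta_B\in C_c(\frac14B)$ is a function with $0\le\eta_B\le1$ and $\eta_B=1$ in $\frac16B$.

All functions are integrable against $(1+|y|)^{-p}$. Inequalities involving operators are meant in the viscosity sense of~\cite{BChI,CS}, for functions and right-hand sides that are continuous in the open set in question. We use four known facts, valid for every operator of the form~\eqref{opp}.

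\begin{itemize}
\item[(F1)] If $\I u\ge f$ and $\I v\le g$ in $V$, then $\I^+(u-v)\ge f-g$ in $V$. If moreover $V$ is bounded, $f\ge g$, $u,v\in C(\bar V)$ and $u\le v$ in $V^c$, then $u\le v$ in $V$.
\item[(F2)] If $D$ is a smooth bounded open set, $f\in C(\bar D)$ and $g$ is continuous near $\bar D$, then the problem $\I w=-f$ in $D$, $w=g$ in $D^c$ has a unique solution that is continuous near $\bar D$.
\item[(F3)] Let $B$ have radius $r$, and let $w\ge0$ in $\R^N$. If $\M^+w\ge0$ in $B$, then $\sup_{\frac12B}w\le Cr^{2s}\av{w}_B$. If $\M^-w\le a$ in $B$ for a constant $a\ge0$, then $r^{2s}\av{w}_B\le C(\inf_{\frac12B}w+ar^{2s})$. Here $C=C(N,s,\gamma,\Gamma)$.
\item[(F4)] Solutions in $V$ with uniformly bounded right-hand sides and $L^1$ norms are locally bounded and equicontinuous in $V$. Viscosity inequalities pass to the limit if the functions converge in $L^1$ and locally uniformly in $V$, and the right-hand sides converge locally uniformly.
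\end{itemize}

For (F1) and (F4) see~\cite{CS}, for (F2) see~\cite{BChI,Mou}, and for (F3) see~\cite{CS2} and~\cite[Theorems 2.1 and 2.2]{RS}. A general reference is~\cite[Chapter 3]{FR}. Some of these results are stated for bounded functions. The above versions follow by approximating the tails in $L^1$, since this changes each $L_K$ by an amount that is small uniformly in $K$.

We record some direct consequences. If $w$ has a global maximum at $x$ and $\M^+w\ge f$ near $x$, testing with a constant on small balls gives
\begin{equation}\label{maxpt}
\gamma\int_{\R^N}\frac{w(x)-w(y)}{|x-y|^p}\,dy\le-f(x).
\end{equation}
If $w^+$ is continuous in $V$ and $\I^+w\ge0$ in $V\cap\{w>0\}$, then $\I^+w^+\ge0$ in $V$, and likewise for $\M^+$. For a Bellman operator, $\I u\le f$ and $\I v\le g$ imply $\I(u+v)\le f+g$, by (F1) applied to each linear operator of the family.

We fix smooth open sets $x_0\in D_1\Subset D_2\Subset\cdots$ whose union is $\Omega$. For $g\in\X$, we denote by $H_kg\in\X$ the solution given by (F2) with $D=D_k$ and $f=0$. By (F3), nonzero elements of $\Sup$ are positive in $\Omega$, and
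\begin{equation}\label{L1}
\|w\|_1\le Cw(x_0)\quad\mbox{if }w\in\X\mbox{ and }\M^-w\le0\mbox{ in }D_1.
\end{equation}
By (F1), this applies to the difference of two ordered solutions.

For smooth $D$ the function $\sigma_D$ is given by (F2). In general $\sigma_V$ is the increasing limit of $\sigma_D$ along a smooth exhaustion of $V$. If $w\in C(\bar V)$, $\I^+w\ge-1$ in $V$ and $w\le0$ in $V^c$, then $w\le\sigma_V$, by (F1) applied to $w-\epsilon$. Taking for $w$ a smooth bump we get $T(B_r)\ge cr^p$, while~\eqref{maxpt} gives $\sigma_V\le Cr^{2s}$ for $V\subset B_r$. Finally, $z\mapsto T(\Omega\cap B_r(z))$ is lower semicontinuous. Hence so is $W$, and $\partial_a\Omega$ is a $G_\delta$ set.

\section{Comparison principles.}\label{seccomp}

In this section $\I$ is any operator of the form~\eqref{opp}, and all constants depend only on $N,s,\gamma,\Gamma$.

\begin{lema}\label{lemscreen}
There is $C_0$ with the following property. Let $B$ be a ball, $O=\R^N\setminus\frac14\bar B$ and $t\ge0$. Let $\zeta\in L^1(\R^N)$ have compact support, and assume that $\zeta^+\in C(O)$ and $\M^+\zeta\ge t\kappa_B$ in $O\cap\{\zeta>0\}$. If
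$$
t+\int_B\zeta^-\ge C_0\int_B\zeta^+,
$$
then $\zeta\le0$ in $B^c$.
\end{lema}

\begin{proof}
By scaling we take $B=B_1(0)$. Let $m=\int_B\zeta^+$, and let $M$ be the maximum of $\zeta^+$ on $\{1/2\le|y|\le3/4\}$. Fix $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and $\psi=1$ in $B_{3/4}$, and set
$$
w=\zeta-\zeta^+\mathbf 1_{B_{1/2}}-M\psi.
$$
Then $w\le0$ in $\bar B_{3/4}$ and $w=\zeta$ in $B^c$.

Suppose that $S=\sup w>0$. The supremum is attained at a point $x$ with $|x|>3/4$ and $\zeta(x)>0$. Near $x$ we have $\M^+w\ge(t-Cm-CM)\kappa_B$. For $y\in B$ we have $S-w(y)\ge S\mathbf 1_{B_{3/4}}(y)+\zeta^-(y)$ and $|x-y|^{-p}\ge\kappa_B(x)$. Thus~\eqref{maxpt} gives
\begin{equation}\label{scr}
S+t+\int_B\zeta^-\le C_1(m+M).
\end{equation}
Now apply (F3) to $\zeta^+$ in the balls $B_\theta(y)$ with $1/2\le|y|\le3/4$ and $\theta<1/4$. Since $\zeta^+\le S$ in $B^c$, we obtain
$$
M\le C_2\theta^{-N}m+C_2\theta^{2s}S.
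$$
Fix $\theta$ with $C_1C_2\theta^{2s}\le1/2$. Then~\eqref{scr} yields $S/2+t+\int_B\zeta^-\le C_0m$, with $C_0=C_1(1+C_2\theta^{-N})$. This contradicts the hypothesis.
\end{proof}

The next lemma exchanges boundary data for interior data.

\begin{lema}\label{lemtransfer}
Let $U\in\X$ satisfy $\I U=0$ in $D_k$, and let $\epsilon\in(0,1)$. Let $B^1,\dots,B^n$ be balls, and let $0\le b_i\in C_c(B^i\cap D_k)$ satisfy
$$
\int b_i\ge2C_0\epsilon\int_{B^i}U.
$$
Assume that $\I$ is a Bellman operator or that $\sum b_i\le U$. Let $w\in\X$ satisfy $\I w\le0$ in $D_k$, and
$$
w\ge U\prod_i(1-\epsilon\eta_{B^i})\ \mbox{ in }D_k^c,\qquad w>U+\sum_ib_i\ \mbox{ on }\bigcup_i\operatorname{supp}b_i.
$$
Then $U\le w$ outside $\bigcup_iB^i$.
\end{lema}

\begin{proof}
Choose a smoothly bounded compact set $A\subset D_k$ that contains the supports of the $b_i$ and on which $w\ge U+\sum b_i$. Let $D=D_k\setminus A$. For $0\le j\le n$, let $w_j$ solve $\I w_j=0$ in $D$ with
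$$
w_j=U\prod_{i\le j}(1-\epsilon\eta_{B^i})\ \mbox{ in }D_k^c,\qquad w_j=U+\sum_{i\le j}b_i\ \mbox{ on }A.
$$
By comparison, $w_0=U$ and $w_n\le w$. It is enough to prove that $\zeta=w_{j-1}-w_j\le0$ outside $B^j$.

We first check that $\zeta\le2\epsilon U$. In the Bellman case, $w_j+\epsilon U$ is a supersolution in $D$ that lies above $w_{j-1}$ in $D^c$, hence everywhere. In the other case, the inequalities $(1-\epsilon)w_{j-1}\le w_j$ and $w_{j-1}\le2U$ hold in $D^c$, hence everywhere.

Next, $\zeta$ is continuous in $\Omega$, vanishes outside $D_k\cup\frac14B^j$, equals $-b_j$ on $A$, and satisfies $\M^+\zeta\ge0$ in $D$. Since $\int_{B^j}\zeta^-\ge\int b_j\ge C_0\int_{B^j}\zeta^+$, Lemma~\ref{lemscreen} applies with $t=0$.
\end{proof}

We also need two simple local estimates, in the spirit of~\cite{BKK,RS}.

\begin{lema}\label{lemloc}
Let $B$ be a ball and let $\zeta\ge0$ be integrable.
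\begin{itemize}
\item[(a)] If $\I^+\zeta\le0$ in an open set $V\subset B$, then $\zeta\ge c\av{\zeta}_B\,\sigma_V$.
\item[(b)] If $\M^+\zeta\ge0$ in $B$, there is a function $e\ge0$, smooth in $\frac12B$, such that $e=0$ in $\frac14B$, $e\ge\zeta$ outside $\frac13B$, and $\M^+e\le C\av{\zeta}_B$ in $\frac13B$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Let $D\Subset V$ be smooth and $t>0$. If $t\sigma_D-\zeta$ is positive somewhere, it has a global maximum in $D$. Then (F1) and~\eqref{maxpt} give
$$
t\ge\gamma\av{(\zeta-t\sigma_D)^+}_B\ge\gamma\av{\zeta}_B-Ct.
$$
Hence $t\sigma_D\le\zeta$ whenever $t<\gamma\av{\zeta}_B/(1+C)$.

(b) Take $e=\zeta\mathbf 1_{(\frac12B)^c}+\psi\sup_{\frac12B}\zeta$, where $\psi$ is a smooth cut-off with $\psi=0$ in $\frac14B$ and $\psi=1$ outside $\frac13B$, and use (F3).
\end{proof}

\section{The relative Dirichlet problem.}\label{secrel}

\begin{lema}\label{lemest}
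Let $\I$ be as in~\eqref{opp}, $x\in\Omega$ and $r>0$. If $\zeta\in\X$ satisfies $\I^+\zeta\ge0$ in $D_k$ and vanishes in $B_r(x)\setminus D_k$, then
\begin{equation}\label{upper}
\zeta(x)\le Cr^{-p}\|\zeta\|_1\sigma(x).
\end{equation}
If $u\in\X$ satisfies $\I u=0$ in $D_k$ and $0\le h\in C(\bar\Omega)$, then
\begin{equation}\label{est}
|H_k(hu)-hu|(x)\le u(x)\operatorname*{osc}_{B_r(x)\cap\Omega}h+Cr^{-p}\|h\|_\infty\|u\|_1\sigma(x).
\end{equation}
Here $C=C(N,s,\gamma,\Gamma)$.
\end{lema}

\begin{proof}
In $B=B_r(x)$ the function $\zeta$ is continuous and $\M^+\zeta\ge0$. With $e$ as in Lemma~\ref{lemloc}(b), we have $\I^+(\zeta-e)\ge-C\av{\zeta}_B$ in $D_k\cap\frac13B$, and $\zeta-e\le0$ outside this set. Hence $\zeta-e\le C\av{\zeta}_B\sigma$, which gives~\eqref{upper}.

Let $a$ and $b$ be the infimum and the supremum of $h$ in $B\cap\Omega$. Since $0\le H_k(hu)\le\|h\|_\infty u$, we obtain~\eqref{est} by applying~\eqref{upper} to $(H_k(hu)-bu)^+$ and to $(au-H_k(hu))^+$.
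\end{proof}

\begin{lema}\label{lemadm}
If~\eqref{density} holds, then $\sigma\to0$ at $\partial\Omega$, and $\Omega$ is admissible for every Bellman operator. If $\I$ is linear, every bounded open set is admissible.
\end{lema}

\begin{proof}
Let $z\in\partial\Omega$, $m=\limsup_{x\to z}\sigma(x)$ and $\epsilon>0$. Choose $\rho$ with $\sigma\le m+\epsilon$ in $B_\rho(z)$. We have $\M^+\sigma_{D_k}\ge-1$ in $\R^N$, so $w_k=(m+\epsilon-\sigma_{D_k})^+$ satisfies $\M^-w_k\le C_\rho$ in $B_{\rho/2}(z)$. For $r<\rho/2$ and $x\in B_{r/2}(z)$, (F3) gives
$$
c\,m\,r^{-N}|B_r(z)\setminus\Omega|\le w_k(x)+C_\rho r^{2s}.
$$
Letting $k\to\infty$ and then $x\to z$ with $\sigma(x)\to m$, we may replace $w_k(x)$ by $\epsilon$. Now let $r\to0$ and then $\epsilon\to0$. By~\eqref{density}, $m=0$. Admissibility follows from (F1).

If $\I$ is linear, $u\in\HH$ and $u\le\sigma$, then $u\le H_k\sigma=\sigma-\sigma_{D_k}\to0$.
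\end{proof}

\textsl{From here to the end of Section~\ref{secteo1}, unless otherwise stated, $\I$ is a Bellman operator and $\Omega$ is admissible.} The sequence $H_k\sigma$ decreases to an element of $\HH$ below $\sigma$, that is, to zero. Comparing in $D_k$ with $v+CH_k\sigma$, we deduce that
\begin{equation}\label{MP}
w\in\HH,\quad v\in\Sup,\quad w\le v+C\sigma\qquad\Longrightarrow\qquad w\le v.
\end{equation}

\begin{prop}\label{proprel}
Let $u\in\HH$ and $0\le h\in C(\bar\Omega)$. There is a unique $u[h]\in\HH$ satisfying~\eqref{relative}, and the following properties hold.
\begin{itemize}
\item[(a)] If $u_n\in\X$, $\I u_n=0$ in $D_n$ and $u_n\to u$ in $L^1$, then $H_n(hu_n)\to u[h]$. If in addition $u_n\in\HH$, then $u_n[h]\to u[h]$. Both limits hold in $L^1$ and locally uniformly.
\item[(b)] $u[h]$ depends only on $u$ and $h|_{\partial\Omega}$. It is monotone and positively homogeneous in each of them, and subadditive in $h$. Moreover $u[1]=u$ and $(u[g])[h]=u[gh]$.
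\end{itemize}
\end{prop}

\begin{proof}
If $w,w'\in\HH$ both satisfy~\eqref{relative}, then $w\le w'+2\epsilon u$ by~\eqref{MP}, for every $\epsilon>0$. This proves uniqueness.

Let $u_n$ be as in (a), for instance $u_n=u$. We have $0\le H_n(hu_n)\le\|h\|_\infty u_n$. By (F4) and uniform integrability, every subsequence of $H_n(hu_n)$ has a further subsequence that converges, in $L^1$ and locally uniformly, to an element of $\HH$. The limit obeys the bound~\eqref{est}, and hence~\eqref{relative}. This proves existence and the first limit. As $u_n[h]$ obeys~\eqref{est} too, the same argument gives the second limit.

If $h=h'$ on $\partial\Omega$, then $|h-h'|u\le\epsilon u+C_\epsilon\sigma$, because $\sigma$ is positive and continuous in $\Omega$. Thus $u[h]=u[h']$ by uniqueness. Uniqueness also gives the two identities in (b). The other properties are inherited from $H_k$.
\end{proof}

For a compact set $E\subset\partial\Omega$, let $g_n^E=(1-n\dist(\cdot,E))^+$. The functions $u[g_n^E]$ decrease to some $u_E\in\HH$ with $u_E\le u$. The map $u\mapsto u_E$ is monotone and positively homogeneous, and
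\begin{align}
&\nu(E)\le u_E(x_0)&&\mbox{if $\nu$ is dominated by }u,\label{E1}\\
&u_E(x)\le Cr^{-p}\|u\|_1\sigma(x)&&\mbox{if }\dist(x,E)\ge2r,\label{E2}\\
&(\min_Eh)\,u_E\le u_E[h]\le(\max_Eh)\,u_E&&\mbox{if }0\le h\in C(\bar\Omega).\label{E3}
\end{align}
Indeed, \eqref{E1} follows from~\eqref{trace} and~\eqref{E2} from~\eqref{est}. For~\eqref{E3}, note that $u_E[h]=\lim u[g^E_nh]$ by Proposition~\ref{proprel}. In particular $(u_E)_E=u_E$.

\section{Accessible points.}\label{secacc}

For $f\in C(\bar D_k)$, let $G_kf$ solve $\I w=-f$ in $D_k$, $w=0$ in $D_k^c$. The map $G_k$ is monotone and sublinear, and $G_k1=\sigma_{D_k}$. We shall use that, for any measure $\lambda$,
\begin{equation}\label{cake}
\int\kappa_z\,d\lambda=p\int_0^\infty\lambda(B_r(z))\,r^{-p-1}dr.
\end{equation}

\begin{prop}\label{propacc}
\begin{itemize}
\item[(a)] If $u\in\HH\setminus\{0\}$ and $z\in\partial_a\Omega$, then $\av{u}_{B_r(z)}\to\infty$ as $r\to0$.
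\item[(b)] Let $\nu$ be a measure on $\partial\Omega$. If some $w\in\X$ satisfies $\I w\le-\int\kappa_z\,d\nu(z)$ in $\Omega$, then $\nu(\partial_a\Omega)=0$.
\item[(c)] Every measure dominated by some $u\in\HH$ is carried by $\partial_a\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Lemma~\ref{lemloc}(a) gives $u\ge c_u\sigma\ge c_u\sigma_{\Omega\cap B_r(z)}$ with $c_u>0$. By~\eqref{cake}, $\int u\kappa_z\ge c_uW(z)=\infty$, and we conclude by monotone convergence.

\smallskip

(b) Fix $k$. The functional $q(f)=\int G_kf$ is monotone and sublinear on $C(\bar D_k)$. By the Hahn--Banach theorem there is a measure $\lambda$ on $\bar D_k$ with $\int f\,d\lambda\le q(f)$ for all $f$, and with equality for $f=1$. We claim that for every ball $B$,
\begin{equation}\label{lambda}
\lambda(2B)\ge c\,T(D_k\cap\tfrac14B),\qquad c=c(N,s,\gamma,\Gamma).
\end{equation}
Take $\chi\in C_c(2B)$ with $0\le\chi\le1$ and $\chi=1$ in $B$, and let $\zeta=G_k(1-\chi)$. Then $0\le\zeta\le\sigma_{D_k}$ and
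$$
\lambda(2B)\ge q(1)-q(1-\chi)=\int(\sigma_{D_k}-\zeta).
$$
We may assume $\zeta\not\equiv0$. Since $\I\zeta=0$ in $D_k\cap B$, we can take $e$ as in Lemma~\ref{lemloc}(b). For $\theta=1/(C\av{\zeta}_B)$, the function $\tilde\zeta=(1+\theta)\zeta-\theta e$ satisfies $\I\tilde\zeta\ge-1$ in $D_k\cap\frac13B$, and $\tilde\zeta\le\sigma_{D_k}$ outside this set. By comparison and Lemma~\ref{lemloc}(a),
$$
\sigma_{D_k}-\zeta\ge\theta\zeta\ge c\,\sigma_{D_k\cap\frac14B}\quad\mbox{in }\tfrac14B.
$$
This proves~\eqref{lambda}.

Let $f=\int\kappa_z\,d\nu(z)$. Then $w\ge G_kf$, and~\eqref{cake} and~\eqref{lambda} give
$$
\|w\|_1\ge\int f\,d\lambda\ge c\int\!\!\int_0^1T(D_k\cap B_r(z))\,r^{-p-1}dr\,d\nu(z).
$$
Letting $k\to\infty$ we obtain $\int W\,d\nu<\infty$.

\smallskip

(c) The function $a(z)=\sup_k(G_k\kappa_z)(x_0)$ is lower semicontinuous on $\partial\Omega$. We first show that $a(z)<\infty$ if $W(z)<\infty$. For a ball $B$ centered at $z$, we claim that
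\begin{equation}\label{Geta}
G_k\eta_B\le C_0T(\Omega\cap B)\,G_k\kappa_z\quad\mbox{in }B^c.
\end{equation}
The function $\zeta_t=G_k\eta_B-tG_k\kappa_z$ satisfies $\I\zeta_t\ge t\kappa_B-\eta_B$ in $D_k$, and it is nonpositive for large $t$. Let $t\ge0$ be the least number such that $\zeta_t\le0$ in $B^c$. Then $\zeta_t\le\sigma_{D_k\cap B}$, so $\int\zeta_t^+\le T(\Omega\cap B)$. If $t>C_0T(\Omega\cap B)$, then $t'\ge C_0\int\zeta_{t'}^+$ for some $t'\in(0,t)$, and Lemma~\ref{lemscreen} contradicts the minimality of $t$. This proves~\eqref{Geta}.

Let $B^j=B_{2^{-j}}(z)$ and $\tau_j=2^{jp}T(\Omega\cap B^j)$, so that $\sum_{j\ge1}\tau_j\le CW(z)<\infty$. We have $\kappa_z\le C\sum_{j\ge J}2^{jp}\eta_{B^j}+C2^{Jp}$, and only finitely many terms are nonzero on $\bar D_k$. If $2^{-J}<d(x_0)$, sublinearity and~\eqref{Geta} give
$$
(G_k\kappa_z)(x_0)\le C\Big(\sum_{j\ge J}\tau_j\Big)(G_k\kappa_z)(x_0)+C2^{Jp}\sigma(x_0).
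$$
For large $J$, independent of $k$, the first term on the right can be absorbed. Hence $a(z)<\infty$.

It remains to prove that $\nu(E)=0$ when $E=\{a\le M\}$ and $\nu$ is dominated by $u$. For $r<d(x_0)$, take finitely many balls $B^i=B_r(z_i)$, with $z_i\in E$ and overlap bounded in terms of $N$, such that the $\frac16B^i$ cover $E$. Since $H_k(\eta_{B^i}u)\le u$, Lemma~\ref{lemscreen} applies to $H_k(\eta_{B^i}u)-tG_k\kappa_{z_i}$ with $t=C_0\int_{B^i}u$. Evaluating at $x_0$ and letting $k\to\infty$, we get
$$
\nu(E)\le\sum_iu[\eta_{B^i}](x_0)\le C_0M\sum_i\int_{B^i}u\le CM\int_{\{d<r\}}u.
$$
The last integral tends to zero with $r$.
\end{proof}

Part (b) prevents solutions from concentrating at accessible points.

\begin{lema}\label{lemcomp}
Let $E\subset\partial_a\Omega$ be compact. Let $u_n\in\X$ satisfy $\I u_n=0$ in $D_n$, $\sup_nu_n(x_0)<\infty$, and
$$
\limsup_{n\to\infty}\ \sup\{u_n(x):\dist(x,E)\ge r\}<\infty\quad\mbox{for all }r>0.
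$$
Then a subsequence converges, in $L^1$ and locally uniformly, to an element of $\HH$. If $\Omega$ is Lipschitz, the same holds for every operator~\eqref{opp}.
\end{lema}

\begin{proof}
By~\eqref{L1} and (F4), along a subsequence $u_n\to u\in\X$ locally uniformly in $\Omega$. Then $(u-u_n)^+\to0$ in $L^1$, and we may assume that $(u_n-u)^+dx$ converges weakly to a measure $\nu$. By bounded convergence, $\nu$ is carried by $E$. It suffices to show that $\nu=0$.

Let $\chi\in C_c(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\bar D_k$. For $n\ge k$,
$$
\I(\chi u_n)(x)\le-\gamma\int(1-\chi(y))u_n(y)|x-y|^{-p}dy\quad\mbox{in }D_k.
$$
Let $n\to\infty$ and then $\chi\uparrow\mathbf 1_\Omega$. As $k$ is arbitrary, $\I u\le-\gamma\int\kappa_z\,d\nu(z)$ in $\Omega$. Proposition~\ref{propacc}(b) gives $\nu=0$.

For a general operator, comparison with a smooth bump in $B_{d(x)/2}(x)$ gives $u(x)\ge c\,d(x)^{2s}\int\kappa_z(x)\,d\nu(z)$. In a Lipschitz domain, the interior cone condition yields $\int_\Omega d^{2s}\kappa_z=\infty$ for all $z\in\partial\Omega$. Since $u\in L^1$, again $\nu=0$.
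\end{proof}

\section{Proof of Theorem~\ref{teo2}.}\label{secteo2}

The main step is a comparison principle which requires information only along a sequence of scales at each point.

\begin{prop}\label{propkey}
Let $u\in\HH\setminus\{0\}$, $v\in\Sup$, $\delta>0$, and let $E\subset\partial_a\Omega$ be compact. If
$$
\limsup_{r\to0}\frac{\av{(v-u_E)^+}_{B_r(z)}}{\av{u}_{B_r(z)}}>\delta\quad\mbox{for all }z\in E,
$$
then $u_E\le v$.
\end{prop}

\begin{proof}
Write $U=u_E$, $f=(v-U)^+$ and $\delta'=8^{-p}\delta$. Call a ball $B$ \textsl{good} if
$$
\int_{\frac18B}f>\delta'\int_Bu.
$$
Each $z\in E$ is the center of arbitrarily small good balls. Otherwise, the identity $\av{f}_{B_r(z)}=p\int_0^\infty(r+\rho)^{-p-1}\int_{B_\rho(z)}f\,dy\,d\rho$ would give, as $r\to0$,
$$
\av{f}_{B_r(z)}\le\delta'\int\frac{u(y)\,dy}{(r+|y-z|/8)^p}+O(1)\le\delta\av{u}_{B_r(z)}+O(1).
$$
By Proposition~\ref{propacc}(a), this contradicts the hypothesis.

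Fix $x\in\Omega$ and $n\in\mathbb N$. We construct successively $n$ finite families of good balls centered on $E$, together with a function $b_B\in C_c(\Omega)$ for each ball. At each stage we only allow balls so small that they miss $x$ and the supports of all the functions $b_B$ chosen before. By the Besicovitch covering theorem and compactness, there is a finite family of such balls for which the $\frac16B$ cover $E$ and the $\frac18B$ have overlap at most $C_N$. For each ball of this family, choose $\chi_B\in C_c(\frac18B\cap\{f>0\})$ with $0\le\chi_B\le1$ and $\int\chi_Bf\ge\delta'\int_Bu$, and put $b_B=\chi_Bf/(2C_N)$.

Functions from different stages have disjoint supports. Hence the sum of $b_B$ over all $n$ families is at most $f/2$. Moreover $\int b_B\ge2C_0\epsilon\int_BU$, where $\epsilon=\min\{1/2,\delta'/(4C_0C_N)\}$ does not depend on $n$.

Let $g=\prod_B(1-\epsilon\eta_B)$, so that $g\le(1-\epsilon)^n$ on $E$. For large $k$, Lemma~\ref{lemtransfer} applies to $w=v+H_k(gU)$, because $w\ge U+f>U+\sum b_B$ on the supports of the $b_B$. Thus $U(x)\le v(x)+H_k(gU)(x)$. Letting $k\to\infty$ and using~\eqref{E3}, we find
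$$
U(x)\le v(x)+U[g](x)\le v(x)+(1-\epsilon)^nU(x).
$$
We conclude by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
For $q>0$ and $z\in\partial\Omega$, define
$$
\alpha^\pm_q(z)=\limsup_{r\to0}\frac{\av{(v-qu)^\pm}_{B_r(z)}}{\av{u}_{B_r(z)}},\qquad\ell(z)=\sup\{q>0:\alpha_q^+(z)>0\},
$$
with $\sup\emptyset=0$. These are Borel functions of $z$, and $\alpha_q^\pm$ is monotone in $q$. Since $u_E\le u$, Proposition~\ref{propkey} applied to $v/q$ shows that, for compact $E\subset\partial_a\Omega$,
\begin{equation}\label{level}
\inf_E\alpha_q^+>0\quad\Longrightarrow\quad q\,u_E\le v.
\end{equation}
Let $\nu$ be dominated by $u$. By Proposition~\ref{propacc}(c) it is carried by $\partial_a\Omega$.

\smallskip

\textsl{The integral bound.} Let $E_1,\dots,E_m\subset\partial_a\Omega$ be disjoint compact sets, and let $q_j>0$ satisfy $\inf_{E_j}\alpha^+_{q_j}>0$. The functions $u[\sum_jq_jg_n^{E_j}]$ decrease to some $w\in\HH$, and
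$$
\sum_jq_j\nu(E_j)\le w(x_0),\qquad w\le\sum_jq_ju_{E_j}.
$$
There is $r>0$ such that each point of $\Omega$ is within distance $2r$ of at most one $E_j$. By~\eqref{level} and~\eqref{E2} we get $w\le v+C\sigma$, and so $w\le v$ by~\eqref{MP}. Therefore $\sum q_j\nu(E_j)\le v(x_0)$.

If now $F_j\subset\{\ell>q_j\}$ are disjoint Borel sets, then $\alpha_{q_j}^+>0$ on $F_j$. By inner regularity we can choose $E_j\subset F_j$ as above with $\nu(F_j\setminus E_j)$ arbitrarily small. Hence $\sum q_j\nu(F_j)\le v(x_0)$, and it follows that $\int\ell\,d\nu\le v(x_0)$.

\smallskip

\textsl{Existence of the limit.} Let $0<a<b$, and let $E\subset\partial_a\Omega$ be a compact set with $\inf_E\alpha_b^+>0$ and $\inf_E\alpha_a^->0$. By~\eqref{level}, $u_E\le v/b$. Consequently
$$
\Big(\frac abu-u_E\Big)^+\ge\frac1b(v-au)^-.
$$
Proposition~\ref{propkey}, with $\frac abu$ in place of $v$, gives $u_E\le\frac abu$. Then $u_E=(u_E)_E\le\frac abu_E$. Hence $u_E=0$, and $\nu(E)=0$ by~\eqref{E1}.

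By inner regularity, the set $\{\alpha_a^->0,\ \alpha_b^+>0\}$ is $\nu$-null. Letting $a,b$ range over the rationals, we see that for $\nu$-a.e. $z$ we have $\ell(z)<\infty$, $\alpha_a^-(z)=0$ for all $a<\ell(z)$, and $\alpha_b^+(z)=0$ for all $b>\ell(z)$. Now~\eqref{fatou} follows from
$$
|v-\ell(z)u|\le(v-bu)^++(v-au)^-+(b-a)u,
$$
where we take $a=0$ if $\ell(z)=0$.

\smallskip

\textsl{Nontangential limits.} If $v\in\HH$, then $\M^+|v-\ell(z)u|\ge0$ in $\Omega$. Applying both parts of (F3) in $B=B_{d(x)}(x)$, we obtain
$$
\Big|\frac{v(x)}{u(x)}-\ell(z)\Big|\le C\frac{\av{|v-\ell(z)u|}_B}{\av{u}_B}.
$$
When $|x-z|/d(x)$ is bounded, $\kappa_B$ is comparable to $\kappa_{B_{d(x)}(z)}$. Thus the right-hand side tends to zero.
\end{proof}

\section{Proof of Theorem~\ref{teo1}.}\label{secteo1}

We shall repeatedly use the following consequence of~\eqref{L1} and~\eqref{E1}. If $\mu$ is a trace of $u$ and $E\subset\partial\Omega$ is compact, then
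\begin{equation}\label{tight}
\|u-u_E\|_1\le C\mu(\partial\Omega\setminus E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo1}]
\textsl{Step 1: proof of (i).} The functional $h\mapsto u[h^+](x_0)$ is sublinear on $C(\partial\Omega)$. By the Hahn--Banach theorem it dominates a linear functional whose value at $h=1$ is $u(x_0)$. This functional is nonpositive on nonpositive functions, so it is a measure, and hence a trace.

Let $\mu$ be any trace of $u$. It is carried by $\partial_a\Omega$ by Proposition~\ref{propacc}(c). For $E=\operatorname{supp}\mu$, \eqref{tight} gives $u=u_E$. By~\eqref{E2}, $u/\sigma$ is bounded away from $E$. Conversely, suppose that $u/\sigma$ is bounded near $z\in\partial\Omega$. For $h$ supported near $z$, the zero function satisfies~\eqref{relative}, so $u[h]=0$. Hence $z\notin E$.

\smallskip

\textsl{Step 2: uniqueness.} Let $\mu$ be a trace of both $u$ and $v$. If $\mu=0$, then $u=v=0$ by~\eqref{L1}. So we may assume $u(x_0)=v(x_0)=\mu(\partial\Omega)=1$.

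Apply Theorem~\ref{teo2} to the pairs $(u,v)$ and $(v,u)$. For $\mu$-a.e. $z$, the quotient $\av{v}_{B_r(z)}/\av{u}_{B_r(z)}$ has a limit $\ell(z)\in(0,\infty)$, and
$$
\int\ell\,d\mu\le1,\qquad\int\ell^{-1}d\mu\le1.
$$
Since $\ell+\ell^{-1}\ge2$, we conclude that $\ell=1$ $\mu$-almost everywhere.

Let $E\subset\partial_a\Omega$ be a compact set on which the quotient tends to $1$. For $q<1$ we have $\alpha_q^+\ge1-q$ on $E$, so~\eqref{level} gives $u_E\le v$. By~\eqref{L1} and~\eqref{E1},
$$
\|u-v\|_1\le\|u-u_E\|_1+\|v-u_E\|_1\le C(1-\mu(E)).
$$
The right-hand side can be made arbitrarily small, so $u=v$.

\smallskip

\textsl{Step 3: existence when $\mu$ is carried by a compact set $E\subset\partial_a\Omega$.} We may assume $\mu(E)=1$. Let $\mu_n\to\mu$ weakly, where the $\mu_n$ are finitely supported probability measures on $E$. Fix $n$ and write $\mu_n=\sum_{i=1}^lm_i\delta_{z_i}$ with $m_i>0$. Choose nonzero functions $0\le f_i\in C_c(B_{1/n}(z_i)\cap\Omega\setminus\bar D_n)$, and define
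$$
F(g)=H_n\Big(\sum_ig_if_i\Big)(x_0),\qquad g\in[0,\infty)^l.
$$
The function $F$ is continuous and sublinear, and $F(g)\ge c_n|g|$ by~\eqref{L1}. Let $g$ maximize $\prod g_i^{m_i}$ on the compact set $\{F=1\}$. All $g_i$ are positive. We put $u_n=H_n(\sum g_if_i)$, so that $u_n(x_0)=1$.

Let $0\le h\in C(\bar\Omega)$ and $g_i'=h(z_i)g_i$. By maximality, homogeneity and convexity, for $t\in(0,1)$,
$$
\prod_i\big(1-t+th(z_i)\big)^{m_i}\le F\big((1-t)g+tg'\big)\le1-t+tF(g').
$$
Differentiating at $t=0$ gives $\int h\,d\mu_n\le F(g')$. If $\omega$ is the modulus of continuity of $h$, then $\sum g_i'f_i\le(h+\omega(1/n))u_n$ in $D_n^c$. Therefore
\begin{equation}\label{approx}
\int h\,d\mu_n\le H_n(hu_n)(x_0)+\omega(1/n).
\end{equation}
By~\eqref{upper} and~\eqref{L1}, Lemma~\ref{lemcomp} applies to $u_n$. Let $u\in\HH$ be the limit of a subsequence. Then $u(x_0)=1$, and~\eqref{approx} together with Proposition~\ref{proprel}(a) shows that $\mu$ is a trace of $u$.

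\smallskip

\textsl{Step 4: general measures, and continuity.} Let $\mu_n\to\mu$ weakly, with all the measures carried by $\partial_a\Omega$, and suppose that $\mu_n$ is a trace of $u_n$. The $G_\delta$ set $\partial_a\Omega$ is a Polish space, and by the portmanteau theorem $\mu_n\to\mu$ weakly on it. Given $\epsilon>0$, Prokhorov's theorem provides a compact set $E\subset\partial_a\Omega$ with $\mu_n(\partial\Omega\setminus E)\le\epsilon$ for all $n$.

By~\eqref{tight}, $\|u_n-(u_n)_E\|_1\le C\epsilon$. By~\eqref{E2} and Lemma~\ref{lemcomp}, the sequence $(u_n)_E$ is precompact in $L^1$. Hence $u_n$ is precompact in $L^1$. Each limit point belongs to $\HH$ by (F4), and has $\mu$ as a trace by Proposition~\ref{proprel}(a).

Taking for $\mu_n$ the restrictions of $\mu$ to compact subsets of $\partial_a\Omega$ of almost full measure, we obtain from Step 3 the existence in (ii). For a general sequence, Step 2 shows that the limit point is unique, which proves (iii).
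\end{proof}

\begin{remark}\label{rmk}
If $\I$ is linear, then $u[h]$ is additive in $u$ and in $h$. Applying~\eqref{trace} to $h$ and to $\|h\|_\infty-h$, we see that a trace satisfies~\eqref{trace} with equality. So $\mu\mapsto u_\mu$ is an additive bijection, and (iii) gives $u_\mu=\int u_{\delta_z}\,d\mu(z)$.

A solution of a nonlinear equation may have several traces. Let $\Omega=B_1$, $N\ge2$, $x_0=0$ and $u=(1-|x|^2)_+^{s-1}$, and consider kernels $K(y)=a(y/|y|)|y|^{-p}$. On $(-1,1)$, the one-dimensional fractional Laplacian annihilates $(1-t^2)_+^{s-1}$ and $t(1-t^2)_+^{s-1}$, and maps $(1-t^2)_+^s$ to a constant. Integrating over chords, we get $L_Ku=0$ and $L_K(Qu)=c\int_{S^{N-1}}Qa$ for every quadratic form $Q$. So the trace of $u$ for $L_K$ has the same second moments as $a/\int a$. If $K_1,K_2$ give different moments, we obtain two different measures, and by comparison both are traces of $u$ for $\max\{L_{K_1},L_{K_2}\}$.
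\end{remark}

\section{Proof of Theorem~\ref{teo3}.}\label{secteo3}

In this section $\I$ is any operator of the form~\eqref{opp}, and $\Omega$ is a Lipschitz domain. Constants may depend on $\Omega$. Let $\tilde d\in C^\infty(\Omega)$ be a regularized distance, so that $\tilde d$ is comparable to $d$ and $|D^j\tilde d|\le Cd^{1-j}$ for $j=1,2$.

\begin{lema}\label{lembar}
For small $\beta>0$, the function $V=\tilde d^{-\beta}\mathbf 1_\Omega\in\X$ satisfies $\M^+V\le0$ in $\Omega$.
\end{lema}

\begin{proof}
Let $\beta\le1/2$. Fix $x\in\Omega$ and $\rho=d(x)$, and write $V/V(x)=\mathbf 1_\Omega+e$. By the exterior cone condition, $\M^+\mathbf 1_\Omega(x)\le-c\rho^{-2s}$. We have $e(x)=0$ and $|D^2e|\le C\beta\rho^{-2}$ in $B_{\rho/2}(x)$. Also $e\le C\beta(\rho/d)^{1/2}$ in $\Omega$, because $t^\beta-1\le2\beta t^{1/2}$. Since $\int_{\Omega\cap B_R(x)}d^{-1/2}\le CR^{N-1/2}$, summing over dyadic annuli gives $\M^+e(x)\le C\beta\rho^{-2s}$. It suffices to take $\beta\le c/C$.
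\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
(i) Fix a small $r_0<d(x_0)$. For each $j\ge0$, consider the balls of radius $2^{-j}r_0$ centered at the points of a maximal $2^{-j}r_0$-separated subset of $\partial\Omega$. For each such ball $B$, of radius $r_B$, there is a ball $Q_B=B_{c_0r_B}(x_B)$ with $4Q_B\subset B\cap\Omega$. Since $d$ is comparable to $r_B$ on $Q_B$, the whole family $\{Q_B\}$ has overlap bounded by a constant $C_*$.

Let $\mathcal B_n$ be the finite family of balls with $j\le n$. Choose $k\ge n$ such that $2Q_B\subset D_k$ for all $B\in\mathcal B_n$, and choose nonzero functions $0\le f_B\in C_c(\frac16B\cap\Omega\setminus\bar D_k)$. For $g\in[0,\infty)^{\mathcal B_n}$, put
$$
U_g=H_k\Big(\sum_Bg_Bf_B\Big),\qquad\Phi_B(g)=U_g(x_B)-r_B^{-\beta}.
$$
Each $\Phi_B$ is continuous. By (F3) there is $R$ such that $\Phi_B(g)>0$ whenever $g_B=R$. By Brouwer's theorem, the map with components $\min\{R,(g_B-\Phi_B(g))^+\}$ has a fixed point $g\in[0,R]^{\mathcal B_n}$. Writing $U_n=U_g$, we have
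\begin{equation}\label{compl}
U_n(x_B)\ge r_B^{-\beta}\ \mbox{ for all }B\in\mathcal B_n,\quad\mbox{with equality if }g_B>0.
\end{equation}

We claim that $U_n(x_0)$ is bounded. Consider only the balls with $g_B>0$. For them, (F3) and~\eqref{compl} show that $U_n$ is comparable to $r_B^{-\beta}$ on $Q_B$ and that $\int_BU_n\le Cr_B^{N-\beta}$. Let $b_B=\eta_{Q_B}U_n/C_*$. Then $\sum b_B\le U_n$ and $\int b_B\ge2C_0\epsilon\int_BU_n$, for some $\epsilon\in(0,1)$ independent of $n$. With $V$ as in Lemma~\ref{lembar}, set
$$
w=(1-\epsilon)U_n+\Lambda V.
$$
This is a supersolution in $D_k$. For large $\Lambda$, independent of $n$, we have $w>2U_n$ on the balls $Q_B$ under consideration. At each point of $D_k^c$ where $U_n>0$, one of the corresponding functions $\eta_B$ equals $1$. Thus Lemma~\ref{lemtransfer} applies and gives $U_n(x_0)\le w(x_0)$, that is, $U_n(x_0)\le\Lambda V(x_0)/\epsilon$.

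By (F3) and Lemma~\ref{lemcomp} with $E=\partial\Omega$, a subsequence of $U_n$ converges to some $U\in\HH$, and $U(x_B)\ge r_B^{-\beta}$ for all $B$. Given $x$ near $\partial\Omega$, choose $B$ with $r_B$ comparable to $d(x)$ and $|x-x_B|\le Cd(x)$. Then (F3) gives
$$
U(x)\ge c\,r_B^{2s}\av{U}_{B}\ge c\,U(x_B)\ge c\,d(x)^{-\beta}.
$$
Since $U$ is positive and continuous in $\Omega$, a multiple of $U$ has the required property.

\smallskip

(ii) Extend $h$ to a positive function in $C(\bar\Omega)$. Since $0\le H_k(hU)\le\|h\|_\infty U$, a subsequence of $H_k(hU)$ converges to some $u\in\HH$. By~\eqref{est}, $|u-hU|\le\epsilon U+C_\epsilon$ for every $\epsilon>0$, and so $u/U\to h$.

If $u'$ is another solution and $\epsilon>0$, then $u\le(1+\epsilon)u'$ outside $D_k$ for large $k$, hence everywhere by (F1). Letting $\epsilon\to0$ and exchanging the two functions, we get $u=u'$.

\smallskip

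(iii) Take $0\le f_n\in C_c(B_{1/n}(z)\cap\Omega\setminus\bar D_n)$ with $H_nf_n(x_0)=1$. By~\eqref{upper} and Lemma~\ref{lemcomp}, a subsequence of $H_nf_n$ converges to some $u\in\HH$ with $u(x_0)=1$ and $u\le C\kappa_z\sigma$. By Lemma~\ref{lemadm}, $u$ vanishes continuously on $\partial\Omega\setminus\{z\}$.

Let $v$ be another such solution. Choose balls $B^n$ centered at $z$ and shrinking to it, such that $\int_{B^n}v/\int_{B^n}u\to\ell\in[0,\infty]$. Let $t=\inf_\Omega v/u$, and suppose that $t<\ell'<\ell$ for some $\ell'$. For $\theta>0$, the function $\zeta=(t+\theta)u-v$ is continuous in $\R^N\setminus\{z\}$ and satisfies $\M^+\zeta\ge0$ in $\Omega$. For large $n$,
$$
\int_{B^n}\zeta^+\le\theta\int_{B^n}u,\qquad\int_{B^n}\zeta^-\ge(\ell'-t-\theta)\int_{B^n}u.
$$
If $\theta$ is small, Lemma~\ref{lemscreen} gives $\zeta\le0$ outside $B^n$ for all large $n$. Thus $v\ge(t+\theta)u$ in $\Omega$, contrary to the definition of $t$.

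Therefore $\ell\le t<\infty$ and $v\ge\ell u$. Exchanging $u$ and $v$, we obtain $\ell>0$ and $u\ge v/\ell$. Hence $v=\ell u$, and evaluating at $x_0$ gives $\ell=1$.
\end{proof}

\end{document}
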